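\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Schr\"odinger operators with Ricci potential]
{On the critical coupling for Schr\"odinger operators with Ricci potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which closed $n$-manifolds carry a metric for which the operator
$H=-\gamma\Delta+\rho$ is positive, where $\rho$ is the smallest eigenvalue
of the Ricci tensor. By a theorem of Antonelli and Xu, for
$\gamma\leq\gamma^{*}=(n-1)/(n-2)$ positivity forces the fundamental group
to be finite.

We show that for $n\geq5$ no obstruction of any kind survives beyond this
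value. If $\gamma>\gamma^{*}$, every conformal class on every closed manifold
contains metrics for which $H$ is positive, and the principal eigenvalue can
be made arbitrarily large with an arbitrarily small change in distances and
volume. For $n\geq6$ the same holds, with the same critical value, when the
Ricci tensor is replaced by the curvature operator.

Below the critical value, we prove that every closed simply connected manifold
of dimension at least five carries such a metric as soon as $\gamma>4/(n-2)$.
This bound is optimal up to a factor $1-1/n$.
\end{abstract}

\maketitle

\section{Introduction}

Many consequences of a lower bound on the Ricci curvature remain true if the
bound is only assumed in a spectral sense, that is, as a lower bound on the
operator
\[
H=-\gamma\Delta+\rho\qquad(\gamma>0),
\]
where $\rho(x)$ is the smallest eigenvalue of the Ricci tensor at $x$.
Conditions of this type arise in the Bochner technique, in integral pinching
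problems and in the stable Bernstein problem (see, for instance,
\cite{apx,bc,ca,cr,er,ma}). They become weaker as $\gamma$ grows.

In~\cite{ax1}, Antonelli and Xu proved the sharp spectral form of the theorems
of Myers and Bishop. Let $\lambda_{0}(g)$ be the principal eigenvalue of $H$
on a closed manifold $(M,g)$ of dimension $n\geq3$, and put
\[
\gamma^{*}=\frac{n-1}{n-2}.
\]
Their result states that if $\gamma\leq\gamma^{*}$ and $\lambda_{0}(g)>0$, then
\begin{equation}\label{ax}
\pi_{1}(M)\mbox{ is finite}\quad\mbox{and}\quad
\lambda_{0}(g)\,|M|^{2/n}\leq(n-1)\,|S^{n}|^{2/n}.
\end{equation}
For $\gamma>\gamma^{*}$ there are examples on $S^{1}\times S^{n-1}$, and
in~\cite{ax2} the same authors showed that positivity of $H$ is then preserved
by connected sums. This leaves open whether positivity says anything about the
manifold once $\gamma>\gamma^{*}$. Could it still exclude a torus, or a
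hyperbolic manifold? In dimension three it certainly does for some such
$\gamma$, by the obstruction~\eqref{psc} below.

More generally, one would like to determine the critical value
\[
\gamma_{c}(M)=\inf\left\{\gamma>0:\ \lambda_{0}(g)>0\mbox{ for some metric $g$
on $M$}\right\}.
\]
In this paper we prove that $\gamma_{c}(M)\leq\gamma^{*}$ for \emph{every}
closed manifold of dimension $n\geq5$. In particular,
$\gamma_{c}(M)=\gamma^{*}$ whenever $\pi_{1}(M)$ is infinite. Neither the
conformal class nor the coarse geometry is restricted: any metric can be
changed conformally, on a set of small volume, so that $\lambda_{0}$ becomes as
large as we wish (Theorem~\ref{th2}). For $n\geq6$ this is so even if $\rho$ is
replaced by $n-1$ times the smallest eigenvalue of the curvature operator. In
dimensions three and four we obtain the same flexibility for $\gamma>4/(n-2)$,
but we do not find the critical value.

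One might expect the range $\gamma\leq\gamma^{*}$, where~\eqref{ax} holds, to
resemble positive Ricci curvature in other ways too. However, we show that
$\gamma_{c}(M)\leq4/(n-2)$ for all closed simply connected manifolds of
dimension $n\geq5$ (Theorem~\ref{th3}). This is close to the best possible. The
scalar curvature is at least $n\rho$, and so comparison with the conformal
Laplacian gives
\begin{equation}\label{psc}
\gamma_{c}(M)\geq\frac{4(n-1)}{n(n-2)}
\quad\mbox{if $M$ has no metric of positive scalar curvature.}
\end{equation}
When the potential is the scalar curvature itself, it is known that nothing is
obstructed beyond the conformal coupling; see~\cite{bd} and the references
there. Existence results for the Bakry--\'Emery tensor, which concern a
different weakening of positive Ricci curvature, may be found in~\cite{li,ret}.

Our question parallels the paper of Freitas~\cite{fr} on the operators
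$-\Delta+\alpha F(\ka)$, where $\ka$ has prescribed average. He completed a
result of~\cite{ehl} by finding the critical coupling on the circle. He also
showed that in higher dimensions the constraint has no effect on the infimum of
the eigenvalues, because it can be met by concentrating $\ka$ in a small ball
on which the test functions vanish (cf.~\cite{cf}). We prove an analogous result for the
constraints that topology places on curvature. The curvature is concentrated in
small balls, and its negative part is put where the ground state is small.
Since the potential is now tied to the metric, the main point is to find a ball
whose net contribution to the energy is \emph{positive}. We do this in
Section~\ref{local}. The small contributions of many such balls are then added
up, as in the crushed ice problem~\cite{rt} and in Lohkamp's construction of
metrics of negative Ricci curvature~\cite{lo}.

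\section{Notation and a local result}\label{local}

All manifolds are connected and of dimension $n\geq3$. Let $\sigma$ be $n-1$
times the smallest eigenvalue of the curvature operator, normalized so that
$\sigma=\rho=n-1$ on the unit sphere. Then $\sigma\leq\rho$. In this section and
the next, $\ka$ stands for either $\rho$ or $\sigma$. Both depend continuously
on the $2$-jet of the metric.

On a compact manifold $(M,g)$, possibly with boundary, we write
\[
J_{g}(v)=\int_{M}\left(\gamma|\nabla v|^{2}+\ka v^{2}\right)dv_{g}.
\]
We denote by $\lambda_{0}(g)$ the minimum of $J_{g}$ over all $v\in H^{1}(M)$
with unit $L^{2}$ norm, so that the boundary conditions are of Neumann type. If
$u$ is smooth and positive, an integration by parts gives
\begin{equation}\label{gs}
J_{g}(v)=\int_{M}\left[\gamma u^{2}\left|\nabla\frac{v}{u}\right|^{2}
+\left(\ka-\gamma\frac{\Delta u}{u}\right)v^{2}\right]dv_{g}
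+\gamma\int_{\partial M}\frac{\partial_{\nu}u}{u}\,v^{2},
\end{equation}
where $\nu$ is the outer normal. Hence $\lambda_{0}(g)>0$ if
$\gamma\Delta u<\ka u$ on $M$ and $\partial_{\nu}u\geq0$ on $\partial M$.

Put $m=n-2$ if $\ka=\rho$ and $m=n-1$ if $\ka=\sigma$, and define
\[
\gamma_{\ka}=\max\left\{\gamma^{*},\frac{4m}{(n-2)^{2}}\right\}.
\]
Note that $\gamma_{\rho}=\gamma^{*}$ for $n\geq5$, and that
$\gamma_{\sigma}=\gamma^{*}$ for $n\geq6$.

\begin{theorem}\label{th1}
Let $\gamma>\gamma_{\ka}$, and let $B$ be the open unit ball in $\RM^{n}$. Then
there is a smooth function $\varphi$ with compact support in $B$ such that the
metric $e^{2\varphi}|dz|^{2}$ on $\overline{B}$ has $\lambda_{0}>0$.
\end{theorem}

\begin{proof}
Write $\tau=\log|z|$, and denote derivatives in $\tau$ by a dot. We look for a
metric $f(\tau)^{2}(d\tau^{2}+g_{S^{n-1}})$ and a positive function $u(\tau)$,
and we set
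\[
\xi=-\dot f/f,\qquad\omega=\gamma\dot u/u.
\]
The metric is a constant multiple of $|dz|^{2}$ where $\xi\equiv-1$. Its
curvature operator has eigenvalues $\dot\xi/f^{2}$ on radial planes and
$(1-\xi^{2})/f^{2}$ on tangential planes. Thus $K=f^{2}\ka$ is given by
\[
K=\left\{
\begin{array}{ll}
\min\{(n-1)\dot\xi,\ \dot\xi+(n-2)(1-\xi^{2})\}, & \ka=\rho,\\[1mm]
(n-1)\min\{\dot\xi,\ 1-\xi^{2}\}, & \ka=\sigma.
\end{array}\right.
\]
Since $\Delta u=f^{-2}(\ddot u-(n-2)\xi\dot u)$, the inequality
$\gamma\Delta u<\ka u$ becomes
\begin{equation}\label{ode}
P:=\dot\omega-(n-2)\xi\omega+\frac{\omega^{2}}{\gamma}<K.
\end{equation}
We construct, in six steps, a continuous and piecewise smooth solution
$(\xi,\omega)$ which starts as a round sphere and ends with $\xi\equiv-1$ and
$\omega>0$. Put $k_{1}=(n-2)\gamma/2$ and $\xi_{0}=\tanh1$.

\smallskip
(i) For $\tau\leq1$ take $\xi=\tanh\tau$, so that $K=(n-1)(1-\xi^{2})>0$. Take
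$\omega=0$ for $\tau\leq0$ and $\omega=\omega_{0}\tau$ for $0\leq\tau\leq1$.
Then~\eqref{ode} holds if $\omega_{0}\in(0,k_{1}\xi_{0})$ is small enough.

\smallskip
(ii) Keep $\xi=\xi_{0}$, so that $K=0$, and increase $\omega$ linearly from
$\omega_{0}$ to $k_{1}\xi_{0}$. The expression
$-(n-2)\xi_{0}\omega+\omega^{2}/\gamma$ is negative for
$0<\omega<2k_{1}\xi_{0}$. Hence~\eqref{ode} holds if the slope is small enough.

\smallskip
(iii) Take $\omega=k_{1}\xi$ and $\dot\xi=\beta$, where $\beta$ is a positive
constant. Then
\[
P=k_{1}\beta-\tfrac14(n-2)^{2}\gamma\,\xi^{2},\qquad K\geq-m\xi^{2}.
\]
By hypothesis $(n-2)^{2}\gamma/4>m$. So for small $\beta$ the
inequality~\eqref{ode} holds for all $\xi\geq\xi_{0}$. We continue until $\xi$
reaches a large value $\xi_{1}$, to be chosen below.

\smallskip
(iv) If $k_{1}>n-1$, put $k_{2}=k_{1}$ and $\theta=1$, and omit this step.
Otherwise take $\dot\xi=-\xi^{2}$, so that $K=-(n-1)\xi^{2}$, and write
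$\omega=k\xi$. Then~\eqref{ode} is equivalent to
\[
\dot k<\xi\,Q(k),\qquad Q(k)=(n-1)(k-1)-\frac{k^{2}}{\gamma}.
\]
Using $(n-2)\gamma>4$ and $\gamma>\gamma^{*}$, we find
\[
Q(k_{1})=\frac{n(n-2)\gamma}{4}-(n-1)>0,\qquad
Q(n-1)=(n-1)\left(n-2-\frac{n-1}{\gamma}\right)>0.
\]
As $Q$ is concave, it is positive on $[k_{1},k_{2}]$ for some $k_{2}>n-1$. Let
$k$ solve $\dot k=\xi Q(k)/2$, starting from $k_{1}$. Then
$d\log\xi/dk=-2/Q(k)$. Therefore $k$ reaches $k_{2}$ in finite time, and at
that moment
\[
\xi=\theta\xi_{1},\qquad
\theta=\exp\left(-2\int_{k_{1}}^{k_{2}}\frac{dk}{Q(k)}\right).
\]
Note that $\theta$ does not depend on $\xi_{1}$.

\smallskip
(v) We now have $\xi=\theta\xi_{1}$ and $\omega=k_{2}\theta\xi_{1}$, with
$k_{2}>n-1$. Fix $k_{3}\in(n-1,k_{2})$, and take $\dot\xi=-N$ and
$\dot\omega=-k_{3}N$ until $\xi=-1$. The final value of $\omega$ is
\[
(k_{2}-k_{3})\theta\xi_{1}-k_{3},
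\]
and we fix $\xi_{1}$ so large that this is positive. During this step
$(\xi,\omega)$ moves along a segment which does not depend on $N$. Hence, as
$N\to\infty$,
\[
P=-k_{3}N+O(1),\qquad K\geq-(n-1)N-O(1),
\]
and~\eqref{ode} holds for large $N$.

\smallskip
(vi) Keep $\xi=-1$, so that $K=0$. Decrease $\omega$ linearly to one half of
its value, steeply enough to have $P<0$. Let $\tau_{1}$ be the final time.

\smallskip
The function $K-P$ is concave in $(\dot\xi,\dot\omega)$. By Lemma~\ref{smooth}
below we may therefore round off the corners while keeping~\eqref{ode}. We
recover $f$ and $u$ by integration, with $f=1/\cosh\tau$ and $u=1$ for
$\tau\leq-1$. Near $z=0$ the metric is that of the unit sphere and $u$ is
constant, so both are smooth there and $\gamma\Delta u<\ka u$. Near the
boundary of the ball $\{|z|\leq e^{\tau_{1}}\}$ the metric is a constant
multiple of $|dz|^{2}$, and $\partial_{\nu}u>0$. By~\eqref{gs} we have
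$\lambda_{0}>0$. A dilation of the coordinates and a constant rescaling of the
metric complete the proof.
\end{proof}

\begin{remark}
Seen from outside, the ball consists of a neck~(v), a funnel which is
essentially hyperbolic~(iv), a very wide cone~(iii), and a spherical cap. The
function $u$ decreases rapidly along the funnel and the cone, where the
curvature is very negative. The two terms in $\gamma_{\ka}$ come from the neck
and from Hardy's inequality on the cone. The competition at a neck between the
radial curvature and $-\gamma\Delta u/u$ is also the basis of~\cite{ax2}. The
new feature here is that steps (iii) and~(iv) make the neck a source of energy.
\end{remark}

The smoothing used above is standard, and we include the short argument.

\begin{lemma}\label{smooth}
Let $\Phi(X,Y)$ be continuous on $\RM^{2}\times\RM^{2}$ and concave in $Y$. Let
$X(\tau)$ be a continuous, piecewise smooth curve with $\Phi(X,\dot X)>0$, this
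being true for both one-sided derivatives at each corner. Then $X$ can be
changed in arbitrarily small neighbourhoods of the corners into a smooth curve
satisfying the same inequality.
\end{lemma}

\begin{proof}
Near a corner, say $\tau=0$, write $X=X_{1}+\max\{\tau,0\}X_{2}$ with $X_{1}$
and $X_{2}$ smooth. Replace $\max\{\tau,0\}$ by a smooth convex function which
agrees with it for $|\tau|\geq\eps$. For $|\tau|\leq\eps$ the new curve is
within $O(\eps)$ of $X(0)$. Its derivative is within $O(\eps)$ of the segment
joining the two one-sided derivatives. By concavity $\Phi(X(0),\cdot)$ is
positive on this segment, so the result follows for small $\eps$.
\end{proof}

\section{The supercritical case}\label{super}

We now place many small copies of the ball of Theorem~\ref{th1} in a given
manifold. We write $d_{g}$ for the distance function of $g$.

\begin{theorem}\label{th2}
Let $(M,g)$ be compact, possibly with boundary, and let $\gamma>\gamma_{\ka}$.
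Given positive numbers $\Lambda$ and $\eps$, there is a metric $\hat g$
conformal to $g$ such that
\[
\lambda_{0}(\hat g)>\Lambda\quad\mbox{and}\quad
\sup_{M\times M}|d_{\hat g}-d_{g}|<\eps.
\]
Furthermore, $\hat g=g$ outside a finite union $U$ of disjoint balls with
closures in the interior of $M$, and the volume of $U$ is less than $\eps$ for
both metrics.
\end{theorem}

\begin{proof}
Let $\varphi$ be as in Theorem~\ref{th1} and put $g_{*}=e^{2\varphi}|dz|^{2}$.
The form $J_{g_{*}}$ is bounded below by a positive multiple of
$\|v\|_{L^{2}}^{2}$. It is also bounded below by
$\gamma\|\nabla v\|_{L^{2}}^{2}$ minus a multiple of $\|v\|_{L^{2}}^{2}$. Hence
it is coercive on $H^{1}(B)$. The coefficients of $J$ depend continuously on
the metric in the $\mathcal{C}^{2}$ topology. So there is $c>0$ such that
\begin{equation}\label{coer}
J_{e^{2\varphi}h}(v)\geq c\int_{B}\left(|\nabla v|_{h}^{2}+v^{2}\right)dv_{h}
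\end{equation}
for all $v\in H^{1}(B)$ and all metrics $h$ on $\overline B$ which are
sufficiently close to $|dz|^{2}$ in $\mathcal{C}^{2}$. We may assume that
$c\leq\gamma$.

Let $0<\eta<1/4$, let $\delta>0$ be small, and put $r=\eta\delta$. Denote by
$M_{\delta}$ the set of points at distance at least $\delta$ from $\partial M$
(so $M_{\delta}=M$ if $M$ is closed). Choose a maximal $\delta$-separated set
$\{x_{i}\}$ in $M_{\delta}$. The balls $B(x_{i},\delta/2)$ are disjoint, and the
balls $B(x_{i},\delta)$ cover $M_{\delta}$. Let $B_{i}=B(x_{i},r)$ and
$U=U_{\delta}=\bigcup B_{i}$. Define $\hat g=g$ outside $U$, and
\[
\hat g=e^{2\varphi(z/r)}g\quad\mbox{on }B_{i},
\]
where $z$ denotes normal coordinates at $x_{i}$. In what follows, constants $C$
are independent of $\eta$ and of all small $\delta$.

We have $C^{-1}g\leq\hat g\leq Cg$, and there are at most $C\delta^{-n}$ balls.
Thus $U$ has volume at most $C\eta^{n}$ for both metrics.

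To compare distances, let $g_{1},g_{2}$ be the metrics $g,\hat g$ in either
order, and take a path of $g_{1}$-length $\ell$. Consider the first of the
balls $\overline{B_{i}}$ that the path meets. Replace the part of the path
between its first and last points in this ball by an arc of $g_{2}$-length at
most $Cr$. Then repeat the operation with the rest of the path. The retained
arcs lie outside $U$, and those which join two balls have length at least
$\delta/2$. So there are at most $1+2\ell/\delta$ replacements, and
\[
d_{g_{2}}\leq(1+2C\eta)\,d_{g_{1}}+C\eta\delta.
\]
We fix $\eta$ so small that the assertions on volumes and distances hold for
all small $\delta$.

It remains to estimate the eigenvalue. In the coordinates $z/r$, the metric
$r^{-2}g$ on $B_{i}$ converges to the Euclidean metric in $\mathcal{C}^{2}$ as
$\delta\to0$, uniformly in $i$. We apply~\eqref{coer} on each $B_{i}$ and scale
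back. Outside $U$ we use the bound $\ka\geq-C$. This gives
\begin{equation}\label{sum}
J_{\hat g}(v)\geq c\int_{M}|\nabla v|_{g}^{2}\,dv_{g}
+\frac{c}{r^{2}}\int_{U_{\delta}}v^{2}dv_{g}-C\int_{M}v^{2}dv_{g}.
\end{equation}

Suppose that $\lambda_{0}(\hat g)\leq\Lambda$ along a sequence $\delta\to0$. Let
$v_{\delta}$ be the corresponding ground states, normalized in $L^{2}(M,g)$.
Then $J_{\hat g}(v_{\delta})\leq C\Lambda$. By~\eqref{sum}, the $v_{\delta}$ are
bounded in $H^{1}(M,g)$, and their $L^{2}$ norms on $U_{\delta}$ tend to zero. A
subsequence converges in $L^{2}(M,g)$ to a function $v$ of norm one, and along
it
\[
\int_{U_{\delta}}v^{2}dv_{g}\to0.
\]
On the other hand, $|B_{i}|\geq\frac12\eta^{n}|B(x_{i},\delta)|$ for small
$\delta$, and the balls $B(x_{i},\delta)$ cover $M_{\delta}$. Hence
\[
\liminf_{\delta\to0}\int_{U_{\delta}}w\,dv_{g}\geq
\frac{\eta^{n}}{2}\int_{M}w\,dv_{g}
\]
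for every continuous $w\geq0$. By density the same holds for every nonnegative
$w\in L^{1}(M)$. Taking $w=v^{2}$ gives a contradiction.
\end{proof}

Together with~\eqref{ax}, this identifies the critical value.

\begin{corollary}\label{cor1}
Let $M$ be closed. Assume that $n\geq5$ if $\ka=\rho$, and that $n\geq6$ if
$\ka=\sigma$.
\begin{enumerate}
\item If $\pi_{1}(M)$ is infinite, then $M$ carries a metric with
$\lambda_{0}>0$ if and only if $\gamma>\gamma^{*}$.
\item The supremum of $\lambda_{0}(g)|M|_{g}^{2/n}$ over any conformal class on
$M$ is infinite if and only if $\gamma>\gamma^{*}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In these dimensions $\gamma_{\ka}=\gamma^{*}$, so the condition is sufficient
by Theorem~\ref{th2}. It is necessary by~\eqref{ax}, since $\sigma\leq\rho$.
\end{proof}

\begin{remark}
For $\gamma>\gamma_{\ka}$, Theorem~\ref{th2} shows that every closed Riemannian
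manifold is a measured Gromov--Hausdorff limit of conformal metrics with
$\lambda_{0}\to\infty$.
\end{remark}

Since boundaries are allowed in Theorem~\ref{th2}, noncompact manifolds can be
treated as well.

\begin{corollary}\label{cor2}
Let $(M,g)$ be complete, noncompact and without boundary, and let
$\gamma>\gamma_{\ka}$. Then there is a complete metric conformal to $g$ for
which $-\gamma\Delta+\ka\geq1$ on compactly supported functions.
\end{corollary}

\begin{proof}
Exhaust $M$ by smooth compact domains $\Omega_{j}$ such that the interior of
$\Omega_{j+1}$ contains all points within distance one of $\Omega_{j}$. Apply
Theorem~\ref{th2}, with $\Lambda=1$ and $\eps=1/2$, to each component of
$\Omega_{1}$ and of the closures of the sets $\Omega_{j+1}\setminus\Omega_{j}$.
The new metrics agree with $g$ near the interfaces, so they define a smooth
metric on $M$. The lower bound follows by adding the inequalities for the
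pieces. A path from $\partial\Omega_{j}$ to $\partial\Omega_{j+1}$ still has
length at least $1/2$, and so the metric is complete.
\end{proof}

\section{Simply connected manifolds}\label{simply}

In this section $\ka=\rho$. When $n\geq6$ the interval
$4/(n-2)<\gamma\leq\gamma^{*}$ is not empty, and by Corollary~\ref{cor1} the
ball of Theorem~\ref{th1} does not exist there. We shall instead concentrate
the difficulty in small balls around the critical points of a Morse function.
The use of a steep Morse function to produce a curvature sign away from its
critical points is a known device in conformal geometry; see, for
instance,~\cite{yu}.

\begin{theorem}\label{th3}
Let $\gamma>4/(n-2)$, and let $M$ be a closed manifold which has a Morse
function without critical points of index one. Then $M$ carries a metric with
$\lambda_{0}>0$. In particular, this holds for every closed simply connected
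manifold of dimension $n\geq5$.
\end{theorem}

\begin{proof}
Put $\mu=n-2-4/\gamma>0$. For a metric $G$ and a function $\phi$ define
\begin{equation}\label{defS}
S(G,\phi)=\Ric_{G}+(n-2)\nabla^{2}\phi+\left(\mu|d\phi|^{2}-\Delta\phi\right)G,
\end{equation}
where all operations refer to $G$. This tensor does not change if $G$ is
multiplied by a constant or if a constant is added to $\phi$. Let
$g=e^{-2\phi}G$ and $u=e^{2\phi/\gamma}$. The usual conformal formulas give
\begin{align*}
\Ric_{g}&=\Ric_{G}+(n-2)\left(\nabla^{2}\phi+d\phi\otimes d\phi\right)
+\left(\Delta\phi-(n-2)|d\phi|^{2}\right)G,\\
\gamma\frac{\Delta_{g}u}{u}\,g&=
\left(2\Delta\phi-2(n-2)|d\phi|^{2}+\frac{4}{\gamma}|d\phi|^{2}\right)G.
\end{align*}
Subtracting, we obtain
\[
\Ric_{g}-\gamma\frac{\Delta_{g}u}{u}\,g=S(G,\phi)+(n-2)\,d\phi\otimes d\phi.
\]
By~\eqref{gs}, it is enough to find a pair on $M$ with $S(G,\phi)>0$.

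Let $F$ be a Morse function as in the statement. To each critical point
associate the quadratic form $q$ of the same index given by Lemma~\ref{model}
below. By the Morse lemma there are disjoint coordinate balls, centred at the
critical points, on which $F$ equals $q(z)$ plus a constant. Choose a metric
$G$ on $M$ which equals $|dz|^{2}$ on slightly smaller balls. Outside these
smaller balls $|dF|$ is bounded below. Hence there
\[
S(T^{2}G,T^{2}F)=\mu T^{4}|dF|_{G}^{2}\,G+O(T^{2})>0
\]
for large $T$. Inside each ball, in the coordinates $Z=Tz$, the pair
$(T^{2}G,T^{2}F)$ is $(|dZ|^{2},q(Z))$, up to a constant added to the function.
For large $T$ the ball contains the compact set of Lemma~\ref{model}, and we
replace the pair by the one provided there. The result is smooth and has $S>0$
on all of $M$.

Finally, let $M$ be simply connected with $n\geq5$. Smale's handle trading
argument \cite[Theorem~8.1]{mi}, applied to the complement of a disc, gives a
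Morse function on $M$ with a single local minimum and no critical points of
index one.
\end{proof}

Combining this with~\eqref{psc} we have the following

\begin{corollary}\label{cor3}
If $M$ is closed and simply connected, $n\geq5$, and $M$ has no metric of
positive scalar curvature, then
\[
\left(1-\frac1n\right)\frac{4}{n-2}\leq\gamma_{c}(M)\leq\frac{4}{n-2}.
\]
\end{corollary}

This applies to all simply connected spin manifolds of dimension at least five
with nonzero $\alpha$-invariant, among them certain exotic spheres~\cite{hi}.

It remains to construct the models for the critical points.

\begin{lemma}\label{model}
Let $\mu>0$ and $j\in\{0,2,3,\ldots,n\}$. There are a nondegenerate quadratic
form $q$ of index $j$ on $\RM^{n}$, and a pair $(G,\phi)$ on $\RM^{n}$ with
$S(G,\phi)>0$ which coincides with $(|dz|^{2},q)$ outside a compact set.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth nonincreasing function, equal to $1$ on $(-\infty,1]$
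and to $0$ on $[3/2,\infty)$.

We first work on $\RM^{l}$, where $2\leq l\leq n$, with $s=|x|$ and
\[
G_{0}=ds^{2}+b(s)^{2}g_{S^{l-1}},\qquad\psi'(s)=\pm p(s),\quad p\geq0.
\]
Define $S_{0}=S(G_{0},\psi)$ by~\eqref{defS}, keeping the coefficient $n-2$.
The eigenvalues of $\Ric_{G_{0}}$ are
\[
-(l-1)\frac{b''}{b}\quad\mbox{and}\quad
-\frac{b''}{b}+(l-2)\frac{1-(b')^{2}}{b^{2}},
\]
and those of $\nabla^{2}\psi$ are $\pm p'$ and $\pm pb'/b$. Therefore
\begin{equation}\label{low}
S_{0}\geq\Ric_{G_{0}}+\left(\mu p^{2}-2nE\right)G_{0},\qquad
E=|p'|+\frac{p|b'|}{b}.
\end{equation}
We claim that $b$ and $p$ can be chosen so that $b=s$ and $p=as$ for large $s$,
with $a>0$, and so that for some $c>0$
\begin{equation}\label{claim}
S_{0}\geq cG_{0}\quad\mbox{for both signs},\qquad
\mu p^{2}-\Delta\psi\geq c\quad\mbox{for the minus sign}.
\end{equation}

Let $L\geq2$. On $[0,L]$ define $b$ by $b(0)=0$ and $b'=\chi(s)\cos s$. Put
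$p=\delta p_{0}$, where $p_{0}$ is a fixed smooth nondecreasing function, equal
to $s$ near $0$ and to $1$ for $s\geq1$. For $s\leq1$ the metric is round, so
$\Ric_{G_{0}}\geq G_{0}$, while $E=O(\delta)$. For $1\leq s\leq L$ we have
$0\leq b'\leq1$ and $-b''\geq\chi\sin s\geq b'\sin1$. Hence
\[
\Ric_{G_{0}}\geq(\sin1)\frac{b'}{b}\,G_{0},\qquad E=\delta\frac{b'}{b}.
\]
We fix $\delta>0$ small, independently of $L$. Then~\eqref{low} gives
$S_{0}\geq\mu\delta^{2}G_{0}$ on $[0,L]$. For the minus sign,
$-\Delta\psi=p'+(l-1)pb'/b$ is nonnegative on $[0,L]$ and positive near $0$,
while $p>0$ for $s>0$. So~\eqref{claim} holds on $[0,L]$.

For $s\geq L$ write $\chi_{L}=\chi(s/L)$ and $b_{0}=b(3/2)$, and put
\[
\log b=\chi_{L}\log b_{0}+(1-\chi_{L})\log s,\qquad
p=\delta\left(\chi_{L}+(1-\chi_{L})\frac{s}{L}\right).
\]
Then $p\geq\delta$. As $L\to\infty$, the functions $b'/b$, $b''/b$ and $p'$
tend to zero uniformly on $[L,\infty)$. Thus both quantities in~\eqref{claim}
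are bounded below there by $\mu p^{2}-o(1)(1+p)$. This is at least
$\mu\delta^{2}/2$ for large $L$, and the claim follows with $a=\delta/L$.

We normalize $\psi$ so that $\psi=\pm a|x|^{2}/2$ for large $|x|$. Taking $l=n$
and the two signs proves the lemma for $j=0$ and $j=n$.

Now let $2\leq j<n$. Take $l=j$ and the minus sign, write
$z=(x,y)\in\RM^{j}\times\RM^{n-j}$, and put
\[
G_{1}=G_{0}+|dy|^{2},\qquad\phi_{1}=\psi(x)+\frac{\eps}{2}|y|^{2},\qquad
q=-\frac{a}{2}|x|^{2}+\frac{\eps}{2}|y|^{2}.
\]
The tensor $S(G_{1},\phi_{1})$ is block diagonal. The two inequalities
in~\eqref{claim} control the two blocks, and give
$S(G_{1},\phi_{1})\geq(c-n\eps)G_{1}$. We fix $0<\eps<c/n$.

The differences $G_{1}-|dz|^{2}$ and $\phi_{1}-q$ are independent of $y$ and
have compact support in $x$. Consequently the pair
\[
G=|dz|^{2}+\chi(|y|/R)\left(G_{1}-|dz|^{2}\right),\qquad
\phi=q+\chi(|y|/R)(\phi_{1}-q)
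\]
equals $(|dz|^{2},q)$ outside a compact set. It also equals $(G_{1},\phi_{1})$
for $|y|\leq R$. Uniformly in $R\geq1$, the metric $G$ is equivalent to
$|dz|^{2}$, and both its coefficients and $\phi-q$ are bounded in
$\mathcal{C}^{2}$. So for large $R$ we have, in the region $|y|\geq R$,
\[
\Ric_{G}=O(1),\qquad\nabla^{2}\phi=O(|z|),\qquad|d\phi|\geq c'|z|,
\]
with $c'>0$ and all constants independent of $R$. The term $\mu|d\phi|^{2}G$
then dominates in~\eqref{defS}, and $S(G,\phi)>0$ everywhere if $R$ is large
enough.
\end{proof}

\begin{remark}
There can be no such model for $j=1$ when $4/(n-2)<\gamma\leq\gamma^{*}$. The
proof of Theorem~\ref{th3} would then apply to every closed manifold,
contradicting~\eqref{ax}.
\end{remark}

\section{Concluding remarks}

In dimension two the potential is the Gauss curvature. The constant test
function and the Gauss--Bonnet theorem give
$\lambda_{0}\leq2\pi\chi(M)/|M|$ for every $\gamma$, where $\chi(M)$ is the
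Euler characteristic. So an obstruction remains for all couplings.
Theorem~\ref{th2} shows that this happens in no other dimension.

In dimensions three and four our results are not known to be sharp. For the
tori, \eqref{psc} and Theorem~\ref{th2} give
\[
\frac83\leq\gamma_{c}(T^{3})\leq4,\qquad\frac32\leq\gamma_{c}(T^{4})\leq2,
\]
and we have not determined these two values. The first shows that
Corollary~\ref{cor1} is false for $n=3$, where $\gamma^{*}=2$.

For $n\geq6$ and $\gamma>4/(n-2)$, the existence of a metric with
$\lambda_{0}>0$ is now decided for all closed manifolds when
$\gamma>\gamma^{*}$. When $\gamma\leq\gamma^{*}$ it is decided for those whose
fundamental group is trivial or infinite. We do not know whether every closed
manifold with finite fundamental group satisfies $\gamma_{c}(M)<\gamma^{*}$ in
these dimensions. By Corollary~\ref{cor1}, this would characterize finiteness
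of the fundamental group.

\end{document}
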